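# Optimal transport bounds for 1D mosaic models with arbitrary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mosaic chain carries a potential on every $\kappa$th site only. Decimation maps it to an ordinary chain, but the map degenerates at $\kappa-1$ resonant energies. We prove that these energies force a wave packet to spread for every bounded potential, and we find the smallest possible rate. It is fixed by the mean of the potential and the exponent $\alpha$ with which its partial sums fluctuate. For a particle started on an empty site, the time-averaged $q$th moment grows at least like $T^{(q-1)/(1+\alpha)-o(1)}$ for zero mean, and like $T^{((3-2\alpha)q-1)/(4-2\alpha)-o(1)}$ otherwise. Explicit potentials attain these rates for every $\alpha\in[0,1]$. The results cover all periods $\kappa\ge2$ and all finitely supported initial states, and they need neither randomness nor a sign condition.

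## I. Introduction

Mosaic lattices are among the few models with exact mobility edges [1]. Liu [2] traced this to a correspondence with the non-mosaic chain, given by the substitution
$$\lambda\to a_\kappa\lambda,\qquad E\to a_\kappa E-2a_{\kappa-1},$$
where $a_\kappa(E)$ is a Chebyshev polynomial. At the zeros of $a_\kappa$ the effective coupling vanishes, and Ref. [2] concludes that the mosaic Anderson model has extended states there. These resonant energies also appear in Refs. [3–5]. The substitution does not say whether finitely many such energies can move a particle, or how fast.

Transport caused by isolated critical energies has been proved for random polymer, Kronig–Penney and divergence-type models [6–8]. General criteria in terms of solutions are given in Refs. [9,10].

The strongest results we know for mosaic chains are due to Nakano and Xia [11]. They take $\kappa=2$ and potentials bounded between two positive constants, and they attach an index $\nu$ to each initial state. For nonconstant independent, identically distributed (iid) potentials, the $q$th moment has the exact growth power $\max\{0,(2q-\nu)/3\}$. For every positive configuration, the power is at least $(q-\nu)/2$.

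This leaves three questions. What happens when the potential changes sign, as in the Anderson model of Ref. [2]? Is the deterministic bound optimal? Does the faster random rate require independence? We answer all three with one theorem, valid for every period. The main tool is a local sum rule near a resonance, in the spirit of the trace formulas of Deift and Killip [12] and their analogues for strings [13].

Section II states the theorem and derives the lower bounds. Section III applies them to specific models and constructs potentials that attain them. Section IV is a summary, and the appendices prove the technical lemmas.

## II. Correspondence between partial sums and transport

### A. Model and main result

Fix $\kappa\ge2$ and a bounded real sequence $v$. On $\ell^2(\mathbb Z)$ let
$$
(H\Psi)_n=\Psi_{n+1}+\Psi_{n-1}+V_n\Psi_n,\qquad V_{\kappa m}=v_m,\qquad V_n=0\ \ (n\notin\kappa\mathbb Z).
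$$
The resonant energies are $E_j=2\cos(\pi j/\kappa)$ for $1\le j<\kappa$. Write $G(z)=(H-z)^{-1}$ and $\eta=1/T$. For a finitely supported $f\neq0$ and $q>0$, define
$$
\begin{aligned}
M_q(T;f)&=\frac2T\int_0^\infty e^{-2t/T}\sum_n(1+|n|)^q\,|(e^{-itH}f)_n|^2\,dt\\
&=\frac\eta\pi\int_{\mathbb R}\sum_n(1+|n|)^q\,|(G(E+i\eta)f)_n|^2\,dE .
\end{aligned}\tag{1}
$$
The second line is Parseval's identity. The transport exponents $\beta_f^-(q)$ and $\beta_f^+(q)$ are the lower and upper limits of $\log M_q/(q\log T)$ as $T\to\infty$.

For $\mu\in\mathbb R$ and $0\le\alpha\le1$, we say that $v\in\mathcal D(\mu,\alpha)$ if for every $\tau>0$ there is $C_\tau$ with
$$
\Big|\sum_{m\in I}(v_m-\mu)\Big|\le C_\tau|I|^\alpha R^\tau\qquad\text{for all }R\ge1\text{ and intervals }I\subset[-R,R].\tag{2}
$$
Every bounded sequence belongs to $\mathcal D(\mu,1)$. Put $d=1+\alpha$ if $\mu=0$, and $d=2$ if $\mu\ne0$.

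Following Ref. [11], write $f=P(H)\delta_1+Q(H)\delta_0$ with polynomials $P,Q$. They exist because $\delta_{n+1}+\delta_{n-1}=(H-V_n)\delta_n$. They are unique because $\sum_n f_n\Psi_n=P(z)\Psi_1+Q(z)\Psi_0$ for every solution of $H\Psi=z\Psi$. Let $r_j,s_j\in\{0,1,\dots,\infty\}$ be their orders of vanishing at $E_j$, and set
$$
\nu_j=\min\{2dr_j+1,\ 2ds_j+2d-1\},\qquad \nu=\min_j\nu_j .\tag{3}
$$
For $\kappa=d=2$ this is the index of Ref. [11]. For $f=\delta_n$, Eq. (7) below gives $\nu=1$ if $n\notin\kappa\mathbb Z$, and $\nu=2d-1$ otherwise.

**Theorem 1.** Let
$$
B_f(q)=\begin{cases}\max\Big\{0,\ \dfrac{1-\nu/q}{1+\alpha}\Big\},&\mu=0,\\[3mm] \max\Big\{0,\ \dfrac{3-2\alpha-\nu/q}{4-2\alpha}\Big\},&\mu\ne0.\end{cases}
$$

(i) If $v\in\mathcal D(\mu,\alpha)$, then $\beta_f^-(q)\ge B_f(q)$ for all finitely supported $f\ne0$ and all $q>0$.

(ii) For every $\kappa,\mu,\alpha$ and $A_0>0$ there is $v\in\mathcal D(\mu,\alpha)$ with $\sup_m|v_m-\mu|\le A_0$ such that $\beta_f^-(q)=\beta_f^+(q)=B_f(q)$ for all such $f$ and $q$.

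Below, $c$ and $C$ denote positive constants independent of $T$, the energy and all length scales. The symbol $\asymp$ denotes a two-sided bound with such constants.

### B. Decimation at a resonant energy

Let $a_0=0$, $a_1=1$ and $a_{n+1}=za_n-a_{n-1}$, and put $F=za_\kappa-2a_{\kappa-1}$. At $z=2\cos x$ we have $a_\kappa=\sin\kappa x/\sin x$ and $F=2\cos\kappa x$. Every solution of $H\Psi=z\Psi$ obeys [2]
$$
\begin{aligned}
\Psi_{\kappa(m\pm1)}&=a_\kappa\Psi_{\kappa m\pm1}-a_{\kappa-1}\Psi_{\kappa m},\\
\Psi_{\kappa(m+1)}+\Psi_{\kappa(m-1)}&=(F-a_\kappa v_m)\Psi_{\kappa m}.
\end{aligned}\tag{4}
$$
The first line is free propagation between occupied sites. The second follows by adding its two versions and using the equation at $\kappa m$.

The second line loses information when $a_\kappa=0$, so we keep one more variable. Fix $j$, let $\sigma=(-1)^j$, and define
$$
a=-\sigma a_\kappa,\qquad b=\frac{2-\sigma F}{a},\qquad b_1=\frac{1+\sigma a_{\kappa-1}}{a}.
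$$
At $E_j$, the function $a$ has a simple zero, $2-\sigma F$ has a double zero, and $a_{\kappa-1}=-\sigma$. Hence $b$ and $b_1$ are analytic near $E_j$, and $b=O(|z-E_j|)$. The change of variables
$$
\phi_m=\sigma^m\Psi_{\kappa m},\qquad u_m=-\sigma^m\Psi_{\kappa m+1}-b_1\phi_m\tag{5}
$$
is bounded with bounded inverse near $E_j$. It turns (4) into
$$
\phi_{m+1}-\phi_m=a\,u_m,\qquad u_m-u_{m-1}=(v_m-b)\phi_m .\tag{6}
$$
By continuity, (6) also holds at $z=E_j$. Define the partial sums by $S_0=0$ and $S_m-S_{m-1}=v_m$. At $z=E_j$ the solutions satisfy
$$
\Psi_{\kappa m}=\sigma^m\Psi_0,\qquad \Psi_{\kappa m+1}=\sigma^m(\Psi_1-S_m\Psi_0).\tag{7}
$$
In particular, the solution with $\Psi_0=0$ and $\Psi_1=1$ is the bounded mode $\sin(\pi jn/\kappa)/\sin(\pi j/\kappa)$.

Now let $\operatorname{Im}z>0$. By polynomial division,
$$
G(z)f=P(z)G(z)\delta_1+Q(z)G(z)\delta_0\quad\text{outside a fixed finite set}.\tag{8}
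$$
The right side equals a homogeneous solution $\Psi^+$ on $n\ge1$ and a homogeneous solution $\Psi^-$ on $n\le0$. The equations at $n=0,1$ give $\Psi_0^+-\Psi_0^-=-P(z)$ and $\Psi^+_1-\Psi_1^-=Q(z)$. Therefore, for $0<h\le1$,
$$
\max_\pm\big(|\phi_0^\pm|+h|u_0^\pm|\big)\ge c\big(|P(z)|+h|Q(z)|\big).\tag{9}
$$

### C. Arbitrary potentials and potentials of zero mean

**Proposition 2.** Let $q>1$ and $S^*(N)=1+\max_{|m|\le N}|S_m|$. There is $c_0>0$ such that, whenever $N$ is large and $NS^*(N)\le c_0T$,
$$
M_q(T;f)\ge cN^{q-1}\big(T^{-2r_j}+N^2T^{-2s_j-2}\big).\tag{10}
$$

*Proof.* Take $z=E+i\eta$ with $|E-E_j|\le\eta$, and put $h=\eta N$. Then $|a|+|b|\le C\eta$. For a solution of (6), let $K=\max|\phi_m|+h\max|u_m|$, with maxima over $|m|\le N$.

For $|m|,|m'|\le N$, the first equation in (6) gives
$$|\phi_m-\phi_{m'}|\le Ch\max|u|.$$
Summing the second equation by parts gives
$$|u_m-u_{m'}|\le CS^*(N)K.$$
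Since $hS^*(N)\le c_0$, these bounds imply $K\le C(|\phi_m|+h|u_m|)+Cc_0K$. For small $c_0$ we conclude that
$$
|\phi_0|+h|u_0|\le C(|\phi_m|+h|u_m|)\qquad(|m|\le N).
$$

Apply this to $\Psi^+$ and average over $N/2\le m\le N$. Because $\phi^+$ decays at $+\infty$, we have $|\phi^+_m|\le C\eta\sum_{i\ge m}|u_i^+|$. Treat $\Psi^-$ in the same way on the left. Then (5), (8), (9) and the Cauchy–Schwarz inequality give
$$
\begin{aligned}
|P(z)|+h|Q(z)|&\le C\eta\sum_{|n|\ge N/2}|(G(z)f)_n|\\
&\le C\eta N^{(1-q)/2}\Big(\sum_n|n|^q|(G(z)f)_n|^2\Big)^{1/2}.
\end{aligned}
$$
Here $|P(z)|\asymp\eta^{r_j}$ and $|Q(z)|\asymp\eta^{s_j}$. Squaring and integrating over $|E-E_j|\le\eta$ in (1) proves (10). ∎

For any bounded $v$ we may take $N\asymp\sqrt T$. With $d=2$ in (3), this gives
$$
M_q(T;f)\ge cT^{(q-\nu)/2}.\tag{11}
$$
For $v\in\mathcal D(0,\alpha)$, take $N=\lfloor T^{1/d-\tau}\rfloor$ and let $\tau\to0$. The power of $T$ in (10) tends to $(q-\nu_j)/d$. For $q\le1$ there is nothing to prove, since $M_q\ge\|f\|^2$ and $\nu\ge1$. This establishes Theorem 1(i) when $\mu=0$ or $\alpha=1$.

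### D. Potentials of nonzero mean

Let $\mu\ne0$ and $w_m=v_m-\mu$. The constant potential $\mu$ has a band edge at $E_j$. Its wave number $\theta(z)$ is defined by
$$
2-2\cos\theta=-a(\mu-b),\tag{12}
$$
whose right side has a simple zero at $E_j$.

For a large integer $p$, put $k=1/p$ and let $E_*$ be the real energy near $E_j$ where $\theta=k$. We use the disc
$$z=E_*+\varepsilon\xi,\qquad |\xi|\le1,\qquad |\varepsilon|=c_1k^2 .$$
Choose $c_1$ small, and choose the sign of the real number $\varepsilon$ so that $\theta$ increases with real $\xi$. Then $\theta$ is analytic on the disc, and
$$
|z-E_j|\asymp k^2,\qquad |p\theta-1|\le\tfrac1{10},\qquad \operatorname{Im}\theta\asymp k\operatorname{Im}\xi\quad(\operatorname{Im}\xi>0).
$$
Let $\mathcal T_I(\xi)$ be the matrix that carries $Z_m=(\phi_m,ku_{m-1})$ across an interval $I$ of indices $m$. It has determinant one and is real for real $\xi$.

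**Lemma 3 (local sum rule).** Let $p$ be large and $0<\delta\le1/\log p$. Let $|I|=N\ge p$, and assume $|\sum_{I'}w_m|\le\delta p$ for every subinterval $I'\subset I$ of length at most $2p$. Then, for $|y|\le1/4$,
$$
\int_{-1/4}^{1/4}\log\|\mathcal T_I(x+iy)\|\,dx\le C\big(1+Nk\delta^2+Nk|y|\big).\tag{13}
$$
Moreover, if $m,\dots,m+p-1\in I$, every solution satisfies
$$
|Z_m|\le Ck\big(|u_{m-1}|+|u_{m+p-1}|\big).\tag{14}
$$

The proof is in Appendix A. A direct estimate would give $Nk\delta$ in (13). The second power of $\delta$ is what random cancellation produces, and averaging over energy provides it for every sequence.

Suppose now that $\alpha<1$. For small $\tau>0$, choose
$$
p=\lceil T^{1/(4-2\alpha)+\tau}\rceil,\qquad N=\lfloor T/p\rfloor,\qquad \delta=p^{\alpha-1}T^{\tau/2},\qquad y=\eta/\varepsilon .
$$
For large $T$ we have $p\ll N$, $|y|\le1/4$, $Nk\delta^2\le1$ and $Nk|y|\le C$. By (2), the hypotheses of Lemma 3 hold throughout $[-2N,2N]$.

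Fix $m\in[N/2,N]$. By (13) and Markov's inequality, the matrices across $[1,m-1]$ and $[-m,0]$ are both bounded by a constant on a set of $x$ of measure at least $1/4$. Their inverses have the same norms. Also $|Z_1|\asymp|\phi_0|+k|u_0|$. On this set, (9) with $h=k$ gives
$$
|Z_m^+|+|Z_{-m}^-|\ge c\big(k^{2r_j}+k^{2s_j+1}\big)\ge ck^{(\nu_j-1)/2}.
$$
By (14),
$$
|u^+_{m-1}|^2+|u^+_{m+p-1}|^2+|u^-_{-m-1}|^2+|u^-_{-m+p-1}|^2\ge ck^{\nu_j-3}.
$$
Integrate over $E$ and sum over $m$. Each lattice site is counted a bounded number of times and lies at distance at least $N/4$ from the origin. Hence
$$
M_q(T;f)\ge c\,\eta\,k^2N\,k^{\nu_j-3}N^q\ge c\,T^qp^{-(q+\nu_j)} .
$$
Choosing the best $j$ and letting $\tau\to0$ completes the proof of Theorem 1(i). ∎

## III. Applications

### A. The mosaic Anderson models

Let $v_m$ be bounded and iid with mean $\mu$. Hoeffding's inequality and the Borel–Cantelli lemma bound the left side of (2) by $C\sqrt{|I|\log(2R)}$ almost surely. Thus $v\in\mathcal D(\mu,1/2)$.

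The model of Ref. [2] has $v_m$ uniform on $[-\lambda,\lambda]$. For every $\kappa\ge2$, every $\lambda$ and every $n\notin\kappa\mathbb Z$, we obtain almost surely
$$
M_q(T;\delta_n)\ge T^{2(q-1)/3-o(1)} .
$$
The isolated extended states of Ref. [2] therefore produce power-law spreading at any disorder strength.

For $\mu\ne0$ the bound is $T^{(2q-\nu)/3-o(1)}$, even if $v$ changes sign. This is the exact power found in Ref. [11] for positive iid potentials with $\kappa=2$. Those potentials are thus among the slowest of all sequences with nonzero mean and square-root cancellation.

### B. Deterministic mosaic models

The Rudin–Shapiro sequence has $\alpha=1/2$. So does $\cos(\pi\omega m^2)$ when $\omega$ has bounded partial quotients [14]. The Thue–Morse and Fibonacci sequences have $\alpha=0$. For a particle started on an empty site, Theorem 1 gives $M_2\ge T^{x-o(1)}$ at every coupling, with $x$ as follows.

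| Potential, up to scaling and an added constant | $\alpha$ | $x$ for $\mu=0$ | $x$ for $\mu\neq0$ |
|---|---|---|---|
| any bounded sequence | $1$ | $1/2$ | $1/2$ |
| iid, Rudin–Shapiro, $\cos(\pi\omega m^2)$ | $1/2$ | $2/3$ | $1$ |
| Thue–Morse, Fibonacci | $0$ | $1$ | $5/4$ |

Proposition 2 also covers the slowly varying potential $v_m=\lambda\cos(\pi\omega|m|^\gamma)$ with $\omega\neq0$ and $0<\gamma<1$. The first-derivative test for exponential sums gives $S^*(N)\le CN^{1-\gamma}$, so $M_q(T;\delta_1)\ge cT^{(q-1)/(2-\gamma)}$. This includes $\kappa=2$ and $|\lambda|\ge\sqrt2$, where the extended region $|E^2-2|+|\lambda E|<2$ given by the substitution rule is empty.

### C. The slowest mosaic models

We now prove Theorem 1(ii). We may decrease $A_0$, and we assume $A_0\le\min\{1,|\mu|/2\}$ if $\mu\neq0$ and $A_0\le1$ if $\mu=0$. Put $K_0=|\mu|+4$, so that $\|H\|\le K_0-1$.

A *word* is a finite string of values of $w=v-\mu$. Its *strength* at $z$ is the logarithm of the spectral radius of the transfer matrix across the corresponding sites. Let $W(L,A)$ consist of $L$ letters $A$ followed by $L$ letters $-A$.

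**Lemma 4.** For small $A_0$, and then sufficiently small $\varepsilon_0$, the following hold. In (a) and (b), $\zeta=z-E_j$ satisfies $0<|\zeta|\le\varepsilon_0$.

(a) Let $\mu=0$ and $C|\zeta|\le A\le A_0$. Then one of the two halves of $W(L,A)$ has strength at least $cL\sqrt{A|\zeta|}$.

(b) Let $\mu\ne0$, and choose $\theta$ in (12) with $\operatorname{Re}\theta\ge0$ and $|\theta|\asymp|\zeta|^{1/2}$. A run of $L$ zeros has strength $L|\operatorname{Im}\theta|\ge cL|\operatorname{Im}z|/|\theta|$. There is $c_2>0$ such that $W(p,A)$ has strength at least $cA$ whenever $A\le A_0$ and $|p\theta-\pi/2|\le c_2A$.

(c) There is a finite family of zero-sum words with letters in $[-A_0,A_0]$ with the following property. If $|E|\le K_0$, $\min_j|E-E_j|\ge\varepsilon_0/2$ and $\eta$ is small, then one of them has strength at least $c$ at $E+i\eta$.

The proof is in Appendix B.

**Construction.** For each power of two $R\ge R_0$, put $\Lambda=\lceil\log^2R\rceil$. Fill the zone $R<m\le2R$ with the following words, and then with zeros. In this list $L$ runs over powers of two.

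1. Each word from Lemma 4(c), repeated $\Lambda$ times.
2. If $\mu=0$: the word $W(L,A_L)$ for each $L\le R/16$, where $A_L=\min\{A_0,\Lambda^2L^{\alpha-1}\}$.
3. If $\mu\ne0$: for each $L$ with $L^{3-2\alpha}\le R/\Lambda^2$, put $A_L=\min\{A_0,\Lambda L^{\alpha-1}\}$. Let $p$ run through $[L,2L]$, starting at $L$, in steps of $\max\{1,\lfloor c_3A_LL\rfloor\}$, where $c_3$ is a small constant. For each $p$, insert $W(p,A_L)$ repeated $\lceil\Lambda/A_L\rceil$ times.

Set $w_m=0$ for the remaining $m\ge1$, and extend by $w_{1-m}=w_m$.

Item 2 uses at most $R/4$ letters. Item 3 uses at most $C\Lambda L/A_L^2\le C\Lambda L^{3-2\alpha}$ letters for each $L$, hence $CR/\Lambda$ in total. For large $R_0$, each zone therefore ends with at least $R/2$ zeros.

Complete words sum to zero. A piece of one word with at most $n$ letters has sum at most $C\Lambda^2n^\alpha$ in modulus. Hence $v\in\mathcal D(\mu,\alpha)$.

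**Confinement length.** Let $z=E+i\eta$ with $|E|\le K_0$. Put $\ell(z)=1$ if $z$ is farther than $\varepsilon_0$ from all resonances. Otherwise, with $\zeta=z-E_j$ and $k=|\zeta|^{1/2}$, put
$$
\ell(z)=\begin{cases}|\zeta|^{-1/(1+\alpha)},&\mu=0,\\ \min\{k^{2\alpha-3},\,kT\},&\mu\ne0.\end{cases}
$$
Fix a small $\tau>0$ and a power of two $R\in[T^\tau\ell,2T^\tau\ell]$. We claim that, for large $T$, this zone contains a word of strength at least $c\Lambda$ at $z$. Away from the resonances, item 1 provides it.

Let $\mu=0$ and choose $L\in[\Lambda\ell,2\Lambda\ell]$. Then $L\le R/16$ and $A_L\ge\min\{A_0,\Lambda|\zeta|/2\}\ge C|\zeta|$. Since $\ell^2|\zeta|\ge\ell^{1+\alpha}|\zeta|=1$, we also have $L^2A_L|\zeta|\ge A_0\Lambda^2$. The claim follows from Lemma 4(a).

Let $\mu\ne0$. If $\ell=kT$, the run of zeros has strength at least $cR\eta/k\ge cT^\tau$. Otherwise choose $L\le\pi/(2|\theta|)<2L$. This $L$ occurs in item 3, because $L^{3-2\alpha}\le C\ell$. There are two cases.

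- If $|\operatorname{Im}\theta|>c_3A_L|\theta|$, the run of zeros has strength at least $cRA_Lk\ge cT^\tau k^{\alpha-1}\ge cT^\tau$.
- Otherwise, the value of $p$ nearest to $\pi/(2|\theta|)$ satisfies $|p\theta-\pi/2|\le C(c_3A_L+|\theta|)$. As $A_L\ge\min\{A_0,\Lambda/L\}$, this is at most $c_2A_L$ when $c_3$ and $\varepsilon_0$ are small and $T$ is large. By Lemma 4(b), the repeated word has strength at least $c\Lambda$.

This proves the claim. The next two lemmas, proved in Appendix B, convert it into a bound on the moments.

**Lemma 5.** Let $\mathcal M$ be the transfer matrix at $z=E+i\eta$ across the sites $[n_1,n_2]$, where $n_1<n_2$ and $\eta\le1$. For $i<n_1$,
$$\sum_{n>n_2}|G(n,i;z)|^2\le16\,\eta^{-8}\|\mathcal M\|^{-2}.$$

**Lemma 6.** For the potential just constructed and $\eta\le\epsilon\le\varepsilon_0$,
$$
\int_{|E-E_j|\le2\epsilon}\operatorname{Im}G(i,i;E+i\eta)\,dE\le C(\log T)^8\times\begin{cases}\epsilon^{1/d},&i=1,\\ \epsilon^{2-1/d},&i=0.\end{cases}
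$$

**Upper bound.** Since $\Lambda\ge\tau^2\log^2T$, Lemma 5 and its mirror image show that the mass of $G(z)\delta_0$ and $G(z)\delta_1$ on $|n|>3\kappa R$ is smaller than any power of $1/T$. The Combes–Thomas bound $|G(n,i;z)|\le C\eta^{-1}e^{-c\eta|n-i|}$ controls the weight $|n|^q$ on $|n|>T^3$. Using $\eta\|G(z)\delta_i\|^2=\operatorname{Im}G(i,i;z)$, we obtain for $i=0,1$
$$
\eta\sum_n(1+|n|)^q|G(n,i;z)|^2\le C(T^\tau\ell(z))^q\operatorname{Im}G(i,i;z)+O(T^{-\infty}).
$$

As in Ref. [11], we extract the polynomial factors by (8) before integrating over energy. The finite exceptional set in (8) contributes $O(1)$ to (1). So do the energies $|E|>K_0$, again by the Combes–Thomas bound. The nonresonant energies contribute $O(T^{q\tau})$.

The remaining energies form $O(\log T)$ shells $\epsilon\le|z-E_j|<2\epsilon$, with $\epsilon\ge\eta$. By Lemma 6, each shell contributes at most
$$
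CT^{q\tau}(\log T)^8\,\ell^q\big(\epsilon^{2r_j+1/d}+\epsilon^{2s_j+2-1/d}\big)\le CT^{q\tau}(\log T)^8\,\ell^q\epsilon^{\nu/d}.
$$

For $\mu=0$, the last factor satisfies $\ell^q\epsilon^{\nu/d}\asymp\epsilon^{(\nu-q)/d}\le T^{qB_f(q)}$. For $\mu\ne0$, it is comparable to $k^\nu\min\{k^{2\alpha-3},kT\}^q$. This increases up to $k=T^{-1/(4-2\alpha)}$ and is a pure power of $k$ afterwards, so it is again at most $CT^{qB_f(q)}$.

Letting $\tau\to0$ gives $\beta_f^+(q)\le B_f(q)$. Together with part (i), this proves Theorem 1(ii). ∎

Taking $\kappa=2$, $\alpha=1$ and $\mu>0$ produces a strictly positive potential. The deterministic bound of Ref. [11] is therefore optimal for every initial state.

## IV. Summary

At the energies where the mosaic substitution degenerates, the system (6) remains regular and involves the potential through its partial sums. This yields lower bounds on transport for every bounded mosaic potential, and the bounds are attained in every class $\mathcal D(\mu,\alpha)$. In particular, the deterministic bound of Ref. [11] needs no positivity and cannot be improved, and the random lower exponent of Ref. [11] needs no independence.

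All statements concern time-averaged moments. Optimality refers to each class as a whole, and we do not prove matching upper bounds for the particular sequences in Sections III A and III B.

## Appendix A: Proof of the local sum rule

**Removing short-scale fluctuations.** Relabel $I=\{1,\dots,N\}$ and write
$$
\phi_m=X_m^1+X_m^2,\qquad \phi_{m-1}=e^{-i\theta}X_m^1+e^{i\theta}X_m^2 .
$$
Since $|a|\asymp k^2$, we have $|X_m|\asymp|Z_m|$. Equation (6) reads $\phi_{m+1}+\phi_{m-1}=(2\cos\theta+aw_m)\phi_m$, or equivalently
$$
X_{m+1}=D(1+gw_mJ)X_m,
$$
where
$$
D=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad J=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad g=\frac{a}{2i\sin\theta}.
$$
Here $|g|\asymp k$ and $J^2=0$.

Split $I$ into blocks with lengths in $[p,2p)$, and let $\bar w_m$ be the mean of $w$ on the block containing $m$. Put $\Sigma_m=\sum_{i=1}^m(w_i-\bar w_i)$. Then $|\bar w_m|\le\delta$, $|\Sigma_m|\le2\delta p$ and $\Sigma_0=\Sigma_N=0$.

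Substitute $X_m=(1+g\Sigma_{m-1}J)Y_m$. Because $J^2=0$,
$$
Y_{m+1}=(1-g\Sigma_mJ)\,D\,(1+g\Sigma_mJ)(1+g\bar w_mJ)Y_m=:D(1+B_m)Y_m .
$$
As $D=1+O(k)$ and $g\Sigma_m=O(\delta)$, we get $\|B_m\|\le Ck\delta$. The matrices $B_m$ are analytic in $\xi$, and $1+B_m\in SU(1,1)$ for real $\xi$. At the two ends of $I$ we have $X=Y$.

Applying this to a single block of length $p$ gives $X_{m+p}=(D^p+O(\delta))X_m$. Also,
$$
au_{m-1}=(1-e^{-i\theta})X_m^1+(1-e^{i\theta})X_m^2 .
$$
The map $X_m\mapsto k^{-1}a\,(u_{m-1},u_{m+p-1})$ is therefore bounded, and its determinant has modulus at least $c|\sin p\theta|-C\delta\ge c$. This proves (14).

**A harmonic function.** Let $\mathcal U$ be the product of the matrices $D(1+B_m)$, and put $\Gamma=\mathcal U_{22}$. On the disc, $\|\mathcal T_I\|\le C\|\mathcal U\|\le Ce^{CNk}$. For real $\xi$, we have $|\Gamma|\ge1$ and $\|\mathcal U\|\le2|\Gamma|$.

Consider the self-adjoint mosaic operator whose potential is $v$ on $I$ and $\mu$ elsewhere. For $\operatorname{Im}\xi>0$, its solutions decaying to the left and to the right have $X_1=(0,1)$ and $X_{N+1}=(1,0)$, respectively. By (5) and (6), their Wronskian has modulus $|\Gamma/g|$. It cannot vanish, since $z$ is not real. The Green function between the sites $\kappa$ and $\kappa(N+1)$ has modulus $|g/\Gamma|\le1/|\operatorname{Im}z|$. Hence
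$$
|\Gamma|\ge ck^3\operatorname{Im}\xi .\tag{A1}
$$
It follows that
$$
U=\log|\Gamma|-N\operatorname{Im}\theta-\sum_m\log|1+B_m^{22}|
$$
is harmonic in the upper half-disc and continuous on its closure. We need three estimates.

First, for real $\xi$ we have $|1+B_m^{22}|^2=1+|B_m^{21}|^2$. Thus
$$
U\ge\log|\Gamma|-CNk^2\delta^2 .\tag{A2}
$$

Second, for $y=\operatorname{Im}\xi>0$, Eq. (A1) gives
$$
U\ge-C\big(Nk+\log(p/y)\big).\tag{A3}
$$

Third, let $\varrho_m=Y_m^1/Y_m^2$ for the solution with $Y_1=(0,1)$. As long as $|\varrho_m|\le1$,
$$
|\varrho_{m+1}|\le e^{-cky}\big(|\varrho_m|+Ck\delta\big).
$$
By induction, there is $C_1$ such that $|\varrho_m|\le C_1\delta/y$ for all $m$ whenever $y\ge C_1\delta$. Since $\Gamma=e^{-iN\theta}\prod_m(1+B_m^{22}+B_m^{21}\varrho_m)$, we obtain
$$
|U|\le CNk\delta^2/y\qquad(y\ge C_1\delta).\tag{A4}
$$

**The real axis.** The value $U(i/2)$ is the average of $U$ over the boundary of the half-disc with respect to harmonic measure. By the reflection principle, this measure has density at most $Cy$ on the arc. Its density on $[-1/2,1/2]$ is at least $c$.

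Use (A2) on the diameter, (A3) on the part of the arc with $y<C_1\delta$, and (A4) on the rest of the arc and at $i/2$. This gives
$$
\begin{aligned}
\int_{-1/2}^{1/2}\log|\Gamma(x)|\,dx&\le CNk\delta^2+C\int_0^{C_1\delta}\big(Nk+\log(p/y)\big)y\,dy\\
&\le C(1+Nk\delta^2).
\end{aligned}
$$
The same bound therefore holds for $\int_{-1/2}^{1/2}\log\|\mathcal T_I(x)\|\,dx$.

**Complex energies.** The function $\log\|\mathcal T_I\|$ is nonnegative, subharmonic, invariant under $\xi\to\bar\xi$, and at most $C(1+Nk)$. Consider the upper half-disc of radius $1/2$ and a point $x+iy$ with $|x|\le1/4$ and $0<y\le1/4$. Seen from this point, the arc has harmonic measure at most $Cy$. On the diameter, harmonic measure is dominated by the Poisson kernel of the half-plane. Integrating the subharmonic inequality over $x$ gives (13). ∎

## Appendix B: Estimates for the slowest models

**Proof of Lemma 4.** By (4), when $a_\kappa\ne0$ the transfer matrix across a word is conjugate to the product of the matrices
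$$\begin{pmatrix}F-a_\kappa v_m&-1\\1&0\end{pmatrix}.$$
Near $E_j$, the upper left entry is $\sigma(2+a(v_m-b))$.

(a) Choose the sign with $\operatorname{Re}(\pm a)\ge0$. Since $|b|\le A/10$, the number $a(\pm A-b)$ has modulus comparable to $A|\zeta|$ and argument in $[-2\pi/3,2\pi/3]$. The equation $2\cosh\chi=2+a(\pm A-b)$ thus has a solution with $\operatorname{Re}\chi\ge c\sqrt{A|\zeta|}$. The strength is $L\operatorname{Re}\chi$.

(b) For a zero letter the eigenvalues are $\sigma e^{\pm i\theta}$. The imaginary part of (12) gives $c|\operatorname{Im}z|\le|\theta||\operatorname{Im}\theta|$.

Put $t=A/(\mu-b)$. The wave numbers for the letters $\pm A$ satisfy $\sin(\theta_\pm/2)=\sqrt{1\pm t}\,\sin(\theta/2)$. Hence
$$
\theta_++\theta_-=2\theta\,(1+O(A^2)),\qquad \theta_+-\theta_-=\theta t\,\big(1+O(A^2+|\theta|^2)\big).
$$
The trace across $W(p,A)$ is
$$
2\cos p(\theta_++\theta_-)-2\,\frac{1-\cos(\theta_+-\theta_-)}{\sin\theta_+\sin\theta_-}\,\sin p\theta_+\sin p\theta_- .
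$$
If $|p\theta-\pi/2|\le c_2A$, the first term is $-2+O((c_2A+A^2)^2)$. The subtracted term is $(A/\mu)^2(1+O(A+|\zeta|))$. For small $c_2$, $A_0$ and $\varepsilon_0$, the trace therefore equals $-2-(A/\mu)^2(1+e)$ with $|e|\le1/2$. The strength is then at least $cA$.

(c) Fix a real $E$ with $a_\kappa(E)\ne0$, and put $x=F-a_\kappa\mu$ and $t=a_\kappa A$. The words $W(1,\pm A)$ give the matrices $\mathcal M(t)$ and $\mathcal M(-t)$, where
$$
\mathcal M(t)=\begin{pmatrix}x^2-t^2-1&t-x\\x+t&-1\end{pmatrix}.
$$
If $|x|>2$ or $x=0$, these are hyperbolic for small $t\neq0$. Otherwise, for $0<|t|<|x|$, they are elliptic and do not commute.

The semigroup generated by two noncommuting elliptic matrices contains a hyperbolic element, a fact used to open gaps in Ref. [15]. Indeed, its closure contains both inverses and hence their commutator, whose trace exceeds 2. So some zero-sum word is hyperbolic at $E$. Continuity and compactness give the finite family. ∎

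**Proof of Lemma 5.** This is a version of the criterion of Damanik and Tcheremchantsev [16]. Let $G_I$ and $G_+$ be the resolvents of $H$ restricted to $I=[n_1,n_2]$ and to $[n_1,\infty)$.

Up to signs, the entries of $\mathcal M$ are $\det(z-H_I)$ and the determinants with one or both endpoints of $I$ removed. Removing an endpoint multiplies the determinant by a diagonal resolvent entry, of modulus at most $1/\eta$. Thus
$$
|G_I(n_2,n_1)|=|\det(z-H_I)|^{-1}\le4\eta^{-2}\|\mathcal M\|^{-1}.
$$
For $n>n_2$, two applications of the resolvent identity give
$$
G(n,i)=G_+(n,n_2+1)\,G_I(n_2,n_1)\,G(n_1-1,i).
$$
The lemma follows from $\|G_+\|,\|G\|\le1/\eta$. ∎

**Proof of Lemma 6.** The Poisson representation bounds the integral by
$$C\epsilon\operatorname{Im}G(i,i;E_j+i\epsilon)=C\epsilon^2\|G(E_j+i\epsilon)\delta_i\|^2.$$
Choose a power of two $N\ge R_0$ with $N\asymp\epsilon^{-1/d}$. By construction, $S_{-m}=-S_m$ and $S^*(2N+1)\le CN^{d-1}\log^4N$.

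There is a set $\mathcal I\subset(N,2N]$ with $|\mathcal I|\ge cN$ on which $|S_m|\ge cN^{d-1}$. For $\mu\ne0$, take the whole zone. For $\mu=0$, take the middle half of $W(N/16,A_{N/16})$. Define
$$
f_1=\sum_{m\in\mathcal I}\frac{\sigma^m(\delta_{1-\kappa m}+\delta_{1+\kappa m})}{2|\mathcal I|},\qquad
f_0=\sum_{m\in\mathcal I}\frac{\sigma^m(\delta_{1-\kappa m}-\delta_{1+\kappa m})}{2|\mathcal I|S_m}.
$$
Then $\|f_1\|^2\le CN^{-1}$ and $\|f_0\|^2\le CN^{1-2d}$.

By (7), $\delta_i-f_i$ pairs to zero with every solution at $E_j$. Consequently $\delta_i-f_i=(H-E_j)h_i$, where
$$
h_i(n)=\sum_{n'<n}K(n,n')(\delta_i-f_i)(n')
$$
is supported in $|n|\le2\kappa N+1$. Here $K(\cdot,n')$ is the solution at $E_j$ with values $0$ and $1$ at $n'$ and $n'+1$.

Equation (7) gives $|K(n,n')|\le CN^{d-1}\log^4N$ in this range, and $|K(n,0)|\le C$. Also $\|f_1\|_{\ell^1}=1$ and $\|f_0\|_{\ell^1}\le CN^{1-d}$. Hence $|h_1|\le CN^{d-1}\log^4N$ and $|h_0|\le C\log^4N$. Finally,
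$$
\epsilon^2\|G(E_j+i\epsilon)\delta_i\|^2\le2\|f_i\|^2+2\epsilon^2\|h_i\|^2 .
$$
The right side is at most $CN^{-1}\log^8N$ for $i=1$, and at most $CN^{1-2d}\log^8N$ for $i=0$. ∎
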